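\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=0.8in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Dense embedded point spectrum at Coulomb decay]{Dense embedded point spectrum for periodic Schr\"odinger operators with impurities of Coulomb decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
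Let $H_0=-\Delta+V$ be any periodic Schr\"odinger operator on $\Z^d$, $d\ge2$. We construct a real impurity with $|v(n)|\le C_d/(1+|n|)$ such that the eigenvalues of $H_0+v$ are dense in the whole spectrum of $H_0$, which remains the absolutely continuous spectrum. The decay cannot be improved to $o(1/|n|)$, and the statement is false for $d=1$. In particular, the Kiselev--Last--Simon bound on the number of embedded eigenvalues has no analogue on lattices of higher dimension. The main tool is a division theorem, based on the geometry of Fermi varieties, by which a single potential corrects approximate solutions at several energies at once.
\end{abstract}

\section{Introduction}

How many eigenvalues can a decaying impurity place inside the bands of a crystal? We study this question for $H=-\Delta+V+v$ on $\Z^d$, where $V$ is real and periodic and $v$ is real and tends to zero. Thus we look for square summable solutions of
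\begin{equation}
-\Delta u+Vu+vu=\lambda u\quad\text{in }\Z^d
\end{equation}
with $\lambda$ in the spectrum of $H_0=-\Delta+V$. Three ranges of decay should be distinguished:
\begin{enumerate}[label=(\roman*)]
\item\label{r1} $v$ decays faster than every exponential;
\item\label{r2} $v(n)=o(1/|n|)$;
\item\label{r3} $v(n)=O(1/|n|)$.
\end{enumerate}
In case \ref{r1}, Liu, Matos and Treuer \cite{LMT} proved, under a coprimality assumption on the periods, that there are no eigenvalues inside the bands. In case \ref{r2}, Mourre theory shows that eigenvalues can accumulate only at finitely many thresholds. In dimension one, for $V=0$, this finiteness persists in case \ref{r3}.

Our main result, Theorem \ref{thm:main}, says that in every dimension $d\ge2$ and for every $V$, it fails completely in case \ref{r3}. The eigenvalues can be dense in all bands, and the constant in the bound on $v$ depends only on $d$.

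The reason is geometric. A Bloch wave can be made to decay by an oscillating potential of size $1/|n|$ which lives in an arbitrarily thin cone around its group velocity. For $d\ge2$, different energies can use disjoint cones, so the sizes of their potentials do not add up. This gives only approximate solutions, because each wave crosses the cones of the others and scatters there in all directions. The difficulty is to remove these errors exactly, at all the energies, with one scalar potential. We do this with Theorem \ref{thm:div}, which inverts the linearized problem by an operator of finite range. Fermi varieties and Cramer's rule, which \cite{KV,Liu22,LMT} use to exclude eigenvalues, are used here to produce them.

\subsection{Brief review of the literature}
In the continuum, the example of von Neumann and Wigner \cite{vNW} and the theorem of Kato \cite{Kato} identify $1/|x|$ as the critical decay for a single positive eigenvalue. On the half-line, Naboko \cite{Nab} and Simon \cite{Sim} obtained dense embedded point spectrum with $|v(x)|\le h(x)/(1+x)$, where $h\to\infty$ arbitrarily slowly. See \cite{NY,Liu21} for discrete versions and \cite{LO} for periodic backgrounds in one dimension. The factor $h$ is necessary. Kiselev, Last and Simon \cite{KLS} proved that the positive eigenvalues are summable when $v=O(1/x)$. For the discrete Laplacian on the half-line, the eigenvalues in $(-2,2)$ then satisfy $\sum_j(4-\lambda_j^2)<\infty$ \cite{Liu21}.

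For periodic operators in higher dimensions, the known results mostly concern absence of eigenvalues. The approach through Fermi varieties is due to Kuchment and Vainberg \cite{KV}, and lattice results were obtained in \cite{IM,Liu22,LMT}. Recently Ganguly and Liu \cite{GL} treated $d=2$, $V=0$. They showed that no energy with $0<|\lambda|<4$ is an eigenvalue if $v=O(|n|^{-1-\varepsilon})$, and that each such energy is an eigenvalue for some $v=O(|n|^{-1})$. Their examples have the form $v=(\lambda-H_0)u/u$ for an explicit $u$, a formula which handles one eigenvalue at a time. To our knowledge, no potential of size $O(1/|n|)$ with eigenvalues dense in an interval was previously known, even for $V=0$.

Three ideas below are borrowed. Potentials concentrated along the direction of propagation were introduced, for one eigenvalue, by Ionescu and Jerison \cite{IJ}; see also \cite{FS,Cue}. Switching on the eigenvalues one after another, at rapidly growing distances, follows \cite{Nab,Sim}. The principle that a generic underdetermined linear system has a local right inverse goes back to Gromov \cite{Gro}, although we use no result from that book.

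Section \ref{sec:results} states the results. Section \ref{sec:floquet} collects the facts from Floquet theory that we need, and Section \ref{sec:div} proves the division theorem. The eigenvalues are constructed in Section \ref{sec:proof}. Section \ref{sec:ac} treats the absolutely continuous spectrum and the sharpness of the decay. Two lemmas on Fermi varieties are proved in Appendix \ref{app}.

\subsection{Setting and main results}\label{sec:results}
We write $|n|$ for the Euclidean norm, and $(\Delta u)(n)=\sum_{|n'-n|=1}u(n')$. Let $V:\Z^d\to\R$ be periodic, with no condition on its periods, and let
\[
H_0=-\Delta+V,\qquad H=H_0+v .
\]
The spectrum $\sigma(H_0)$ is a finite union of closed intervals. It equals $\sigma_{\rm ess}(H)$ whenever $v$ tends to zero.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\beta>d/2$. Let $\mathcal A_1,\mathcal A_2,\ldots\subset\sigma(H_0)$ be sets of positive Lebesgue measure. There is $v:\Z^d\to\R$ with
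\begin{equation}\label{eq:vbound}
|v(n)|\le\frac{70\,\beta\sqrt d}{1+|n|},\qquad n\in\Z^d,
\end{equation}
which has the following properties.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} There are distinct $\lambda_j\in\mathcal A_j$, $j\ge1$, and $u_j\not\equiv0$ such that $Hu_j=\lambda_ju_j$ and $u_j(n)=O(|n|^{-\beta})$.
\item\label{II} The strong limits of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$ exist, and $\sigma_{\rm ac}(H)=\sigma(H_0)$.
\end{enumerate}
\end{theorem}

Take $\beta=d$, and let $\mathcal A_j$ run over the intervals in $\sigma(H_0)$ with distinct rational endpoints. This gives

\begin{cor}
For every $d\ge2$ and every periodic $V$ there is a real $v$ with $|v(n)|\le70d^{3/2}/(1+|n|)$ such that
\[
\overline{\sigma_{\rm p}(H)}\supset\sigma(H_0)=\sigma_{\rm ac}(H).
\]
\end{cor}

The next statement shows that the decay is optimal. It is a routine consequence of the Mourre theory of G\'erard and Nier \cite{GN}, included for comparison.

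\begin{prop}\label{prop:sharp}
There is a finite set $\mathcal T\subset\R$, depending only on $H_0$, such that if $v$ is real and $|n|v(n)\to0$, then the eigenvalues of $H$ can accumulate only at $\mathcal T$.
\end{prop}

\begin{remark}
The impurity in Theorem \ref{thm:main} can be chosen to vanish on any given ball, so $\|v\|_\infty$ can be arbitrarily small.
\end{remark}

\begin{remark}
The proof allows any choice of $\lambda_j$ outside a null set determined by the earlier steps. It does not allow an arbitrary prescribed sequence. We also do not decide whether \eqref{eq:vbound} permits singular continuous spectrum, which Kiselev \cite{Kis} excluded for $O(1/x)$ potentials on the half-line.
\end{remark}

\section{Basics of Floquet theory}\label{sec:floquet}

Choose $q$ so that $V$ is $q\Z^d$-periodic, and let $Q=q^d$. From now on ``periodic'' refers to this lattice. Points of $(\C^*)^d$ are multiplied, and raised to integer powers, coordinatewise. For $n\in\Z^d$ we put $x^n=\prod_lx_l^{n_l}$. A \emph{Bloch function with multiplier $x$} is a function $x^np(n)$ with $p$ periodic. Let $(S_lf)(n)=f(n+e_l)$. On Bloch functions, $H_0$ acts by $p\mapsto H_0(x)p$, where
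\[
H_0(x)=-\sum_{l=1}^d\big(x_lS_l+x_l^{-1}S_l^{-1}\big)+V
\]
is a $Q\times Q$ matrix. Define the Fermi variety $F(\lambda)$ by
\[
P(x,\lambda)=\det(H_0(x)-\lambda),\qquad F(\lambda)=\{x\in(\C^*)^d:P(x,\lambda)=0\}.
\]
Transposition shows that $F(\lambda)^{-1}=F(\lambda)$. The extreme powers of $x_l$ in $P$ are $x_l^{\pm Q}$, and their coefficients are nonzero constants. The shifts are diagonal in the basis of characters, so, as in \cite[Lemma 5.1]{LMT}, every $x\in F(\lambda)$ satisfies
\begin{equation}\label{eq:gersh}
\Big|\lambda+\sum_{l=1}^d\big(\mu_lx_l+(\mu_lx_l)^{-1}\big)\Big|\le\|V\|_\infty
\quad\text{for some $q$th roots of unity }\mu_l .
\end{equation}

Let $\mathcal R=\C[x_1^{\pm q},\dots,x_d^{\pm q}]$. Regard functions on $\Z^d$ as $\C^Q$-valued functions on $q\Z^d$. Then $H_0-\lambda$ is a matrix over $\mathcal R$ evaluated at $S=(S_1,\dots,S_d)$, and the determinant of this matrix is $P(\cdot,\lambda)\in\mathcal R$. Cramer's rule gives a periodic operator $B_\lambda$ of finite range with
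\begin{equation}\label{eq:cramer}
(H_0-\lambda)B_\lambda=P(S,\lambda).
\end{equation}
If $G\in\mathcal R$ and $g$ is a Bloch function with multiplier $x$, then for every $f$
\begin{equation}\label{eq:twist}
G(S)(gf)=g\,G(xS)f .
\end{equation}

For $k\in\R^d$ the matrix $H_0(e^{ik})$ is Hermitian, and $\sigma(H_0)$ is the union of the spectra of these matrices. Call an eigenvalue of $H_0(e^{ik})$ \emph{regular} if it is simple, its eigenvector has no zero entry, and the analytic branch $E$ through it has $\nabla E(k)\ne0$. Locally we choose the normalized eigenvector $p_k$ analytic in $k$, and we put $\psi_k(n)=e^{ik\cdot n}p_k(n)$. Since $\|\partial_{k_l}H_0(e^{ik})\|\le2$, we have $|\nabla E|\le2\sqrt d$. Differentiating $(H_0(e^{ik})-E(k))p_k=0$ gives
\begin{equation}\label{eq:vel}
(S_l-S_l^{-1})\psi_k=i\,\partial_lE(k)\,\psi_k+(H_0-E(k))g_l,\qquad g_l(n)=-ie^{ik\cdot n}\partial_{k_l}p_k(n).
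\end{equation}

Let $\K$ be the countable field generated by the values of $V$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:regular}
For $k$ outside a closed null set, all eigenvalues of $H_0(e^{ik})$ are regular. All but finitely many $\lambda\in\sigma(H_0)$ are regular eigenvalues for some $k$.
\end{lem}

\begin{lem}\label{lem:rigid}
Let $d\ge2$, let $\lambda$ be transcendental over $\K$, and let $X$ be an irreducible component of $F(\lambda)$. Let $s\ge1$ be an integer. Suppose that $\lambda'=\lambda$, or that $\lambda'$ is transcendental over $\K(\lambda)$. Then
\[
Z=\{c\in(\C^*)^d:\ cx^s\in F(\lambda')\text{ for all }x\in X\}
\]
is finite, and it is empty unless $\lambda'=\lambda$ and $s=1$.
\end{lem}

A \emph{patch} at energy $\lambda$ is a small connected piece $\Sigma$ of the level set $\{E=\lambda\}$ of a regular branch. It is a real analytic hypersurface, so $e^{i\Sigma}$ lies in an irreducible component $X$ of $F(\lambda)$. If a Laurent polynomial vanishes on a subset of $e^{i\Sigma}$ of positive surface measure, then it vanishes on the complexification of $e^{i\Sigma}$, and hence on $X$.

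\begin{lem}\label{lem:curved}
Let $\Sigma$ be a patch at an energy transcendental over $\K$, and let $\nu\in\R^d\setminus\{0\}$. At almost every $k\in\Sigma$, the second fundamental form is nonzero and $\nabla E(k)$ is not parallel to $\nu$.
\end{lem}
\begin{proof}
Otherwise $\Sigma$ lies in a hyperplane, by analyticity. Fix $k_0\in\Sigma$. Then $2k-k_0\in\Sigma$ for all $k\in\Sigma$ near $k_0$. Hence $e^{-ik_0}x^2\in F(\lambda)$ for all $x\in X$, contrary to Lemma \ref{lem:rigid}.
\end{proof}

Curvature lets us remove a Bloch wave from a large ball without changing it much far away.

\begin{lem}\label{lem:shadow}
Let $k$ be a point of a patch at energy $\lambda$ where the second fundamental form is nonzero, and let $N\ge1$. For all large $\ell$ there is a solution of $H_0\psi^\ell=\lambda\psi^\ell$ with
\[
|\psi^\ell(n)|\le C\Big(\frac{1+|n|}{\ell}\Big)^N,\qquad|\psi^\ell(n)-\psi_k(n)|\le C\ell\,|n|^{-1/2},
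\]
where $C$ is independent of $\ell$ and $n$.
\end{lem}
\begin{proof}
Let $t\mapsto k(t)$ be a chart of the patch with $k(0)=k$. Choose $g\in C_c^\infty(\R^{d-1})$ with integral one and vanishing moments of orders $1,\dots,N-1$. Put
\[
\psi^\ell=\psi_k-\int\psi_{k(t)}\,\ell^{d-1}g(\ell t)\,dt .
\]
The $t$-derivatives of $\psi_{k(t)}(n)$ of order $N$ are $O((1+|n|)^N)$, so Taylor's formula gives the first bound.

For every unit vector $\theta$, the function $\theta\cdot k(t)$ has a nonzero first or second derivative at $0$ in some direction. By compactness, this holds with a uniform lower bound for $t$ near $0$. Take $\theta=n/|n|$. On lines in that direction, integrate by parts or apply van der Corput's lemma \cite[Chapter VIII, \S1]{Ste}. This bounds the integral by $C|n|^{-1/2}$ times the $W^{1,1}$ norm of $p_{k(t)}(n)\ell^{d-1}g(\ell t)$, which is $O(\ell)$.
\end{proof}

\section{A division theorem for several energies}\label{sec:div}

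From now on $d\ge2$.

\begin{definition}
An admissible system of size $J$ consists of energies $\lambda_1,\dots,\lambda_J$ that are algebraically independent over $\K$, patches $\Sigma_j$ at these energies, and points $k_{j,m}\in\Sigma_j$, $1\le m\le3d$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{ada} the coordinates of all the points $e^{ik_{j,m}}$ generate a field of transcendence degree $3dJ(d-1)$ over $\K(\lambda_1,\dots,\lambda_J)$;
\item\label{adb} the velocities $\nabla E(k_{j,m})$, $1\le j\le J$, $1\le m\le3d$, are pairwise nonparallel, and the second fundamental form of $\Sigma_j$ is nonzero at $k_{j,m}$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:extend}
Fix an admissible system of size $J-1\ge0$. For all but countably many $\lambda\in\sigma(H_0)$, it extends to an admissible system of size $J$ with $\lambda_J=\lambda$.
\end{lem}
\begin{proof}
Take $\lambda$ regular for some $k$, and transcendental over the field generated by $\K$, the earlier energies and the earlier points $e^{ik_{j,m}}$. Choose a patch $\Sigma_J$, with component $X$, and choose the points $k_{J,m}$ one at a time. At each step consider the Laurent polynomials with coefficients algebraic over the data already chosen. They form a countable set. For almost every $k\in\Sigma_J$, those which vanish at $e^{ik}$ vanish on $X$, so $e^{ik}$ adds $d-1$ to the transcendence degree. Condition \ref{adb} holds for almost every choice by Lemma \ref{lem:curved}.
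\end{proof}

Fix an admissible system. Let $\I_j$ be the set of symbols $\kappa=(j,m,\pm)$, and let $\bar\kappa$ be $\kappa$ with the opposite sign. Put
\[
\lambda_\kappa=\lambda_j,\qquad\zeta_\kappa=e^{\pm ik_{j,m}},\qquad\nu_\kappa=\pm\nabla E(k_{j,m}),\qquad
\psi_{(j,m,+)}=\psi_{k_{j,m}},\qquad\psi_{\bar\kappa}=\overline{\psi_\kappa}.
\]
Each $\psi_\kappa$ is a Bloch solution at energy $\lambda_\kappa$ with multiplier $\zeta_\kappa$, and $|\psi_\kappa|$ is bounded above and away from zero. Let $X_\kappa$ be the component of $F(\lambda_j)$ containing $e^{\pm i\Sigma_j}$. It is defined over the algebraic closure $\LL$ of $\K(\lambda_1,\dots,\lambda_J)$.

By \ref{ada}, $\zeta_\kappa$ is a generic point of $X_\kappa$ over the field generated by $\LL$ and the $\zeta_{\kappa'}$ with $\kappa'\neq\kappa,\bar\kappa$. That is, a Laurent polynomial over this field which vanishes at $\zeta_\kappa$ vanishes on $X_\kappa$. In particular the points $\zeta_\kappa^q$ are distinct. Therefore
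\[
U_j=\sum_{\kappa\in\I_j}\psi_\kappa
\]
is a nonzero, real, almost periodic solution of $H_0U_j=\lambda_jU_j$.

\begin{lem}\label{lem:nonres}
\begin{enumerate}[label=(\alph*)]
\item\label{na} If $c\in(\LL^*)^d$ and $\kappa'\ne\bar\kappa$, then $c\,\zeta_\kappa^2\zeta_{\kappa'}\notin F(\lambda_{\kappa'})$.
\item\label{nb} For every $j$ and every $\xi\in F(\lambda_j)$ there is $\kappa\in\I_j$ such that $\xi\zeta_\kappa^{-1}\zeta_{\kappa'}\notin F(\lambda_{\kappa'})$ for all $\kappa'\in\I_1\cup\dots\cup\I_J$ other than $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that \ref{na} fails. If $\kappa'\ne\kappa$, genericity gives $c\zeta_{\kappa'}x^2\in F(\lambda_{\kappa'})$ for all $x\in X_\kappa$. If $\kappa'=\kappa$, it gives $cx^3\in F(\lambda_\kappa)$ for all $x\in X_\kappa$. Both contradict Lemma \ref{lem:rigid}.

For \ref{nb}, suppose first that $c=\xi\zeta_\kappa$ has coordinates in $\LL$ for some $\kappa\in\I_j$. Then $\xi\zeta_\kappa^{-1}\zeta_{\kappa'}=c\,\zeta_{\bar\kappa}^2\zeta_{\kappa'}$, and \ref{na} shows that this $\kappa$ works.

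Now suppose that there is no such $\kappa$, and that \ref{nb} fails. For each $m$ let $\kappa(m)=(j,m,-)$, and choose $\kappa'(m)\ne\kappa(m)$ with
\begin{equation}\label{eq:relation}
\xi\,\zeta_{(j,m,+)}\,\zeta_{\kappa'(m)}\in F(\lambda_{\kappa'(m)}).
\end{equation}
We claim that this relation does not hold identically as $\zeta_{(j,m,+)}$ ranges over $X_{(j,m,+)}$. There are three cases.
\begin{itemize}
\item If $\kappa'(m)=(j,m,+)$, the relation is $\xi\zeta_{(j,m,+)}^2\in F(\lambda_j)$, and Lemma \ref{lem:rigid} applies with $s=2$.
\item If $\kappa'(m)\notin\I_j$, Lemma \ref{lem:rigid} applies with $s=1$ and $\lambda'\ne\lambda$.
\item Otherwise an identity would put $\xi\zeta_{\kappa'(m)}$ in the finite set $Z$ of that lemma. This set is invariant under the automorphisms of $\C$ over $\LL$, so its points have coordinates in $\LL$. We have excluded this.
\end{itemize}

Join $m$ to $m'\ne m$ if $\kappa'(m)=(j,m',\pm)$. Every subgraph of this graph has at most as many edges as vertices, so the graph is $3$-colourable. Hence it has an independent set $\mathcal M$ of size $d$. Adjoin to $\LL$ first $\xi$, then the multipliers other than $\zeta_{(j,m,\pm)}$, $m\in\mathcal M$, and finally the remaining ones. By \eqref{eq:relation} and the claim, each of the last $d$ pairs adds at most $d-2$ to the transcendence degree. The point $\xi$ and each of the other pairs add at most $d-1$. The total is at most
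\[
(d-1)+(3dJ-d)(d-1)+d(d-2)=3dJ(d-1)-1,
\]
which contradicts admissibility.
\end{proof}

\begin{theorem}\label{thm:div}
Fix an admissible system and $C_0\ge1$. There are $r_0$ and $C$ with the following property. Let $c_\kappa=c_{\bar\kappa}\in[1,C_0]$, $n\in\Z^d$ and $f\in\R^J$. Then there are real functions $\phi_1,\dots,\phi_J,w$, linear in $f$, supported within distance $r_0$ of $n$ and bounded by $C|f|$, such that
\begin{equation}\label{eq:div}
(H_0-\lambda_i)\phi_i+w\sum_{\kappa\in\I_i}c_\kappa\psi_\kappa=f_i\,\delta_n,\qquad i=1,\dots,J .
\end{equation}
\end{theorem}
\begin{proof}
By linearity we may assume that $f_j=1$ and that the other entries of $f$ vanish. For $\kappa\in\I_j$ let
\[
\Pi_\kappa(x)=\prod_{\kappa'\ne\kappa}P(\zeta_{\kappa'}\zeta_\kappa^{-1}x,\lambda_{\kappa'})\in\mathcal R .
\]
By Lemma \ref{lem:nonres}\ref{nb}, $P(\cdot,\lambda_j)$ and the $\Pi_\kappa$ have no common zero. The Nullstellensatz gives $G,G_\kappa\in\mathcal R$ with
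\begin{equation}\label{eq:null}
1=P(\cdot,\lambda_j)\,G+\sum_{\kappa\in\I_j}\Pi_\kappa G_\kappa .
\end{equation}
Put
\[
y_\kappa=(\Pi_\kappa G_\kappa)(S)\delta_n,\qquad w=\sum_{\kappa\in\I_j}\frac{y_\kappa}{c_\kappa\psi_\kappa}.
\]
By \eqref{eq:null},
\begin{equation}\label{eq:rest}
w\sum_{\kappa'\in\I_i}c_{\kappa'}\psi_{\kappa'}-f_i\delta_n
=-f_i\,P(S,\lambda_j)G(S)\delta_n+\sum_{\kappa\in\I_j}\ \sum_{\kappa'\in\I_i\setminus\{\kappa\}}\frac{c_{\kappa'}}{c_\kappa}\,\frac{\psi_{\kappa'}}{\psi_\kappa}\,y_\kappa .
\end{equation}
In each term of the double sum we can write $y_\kappa=P(\zeta_{\kappa'}\zeta_\kappa^{-1}S,\lambda_i)\tilde y$, where $\tilde y$ is obtained by applying a fixed element of $\mathcal R$ to $\delta_n$. By \eqref{eq:twist},
\[
\frac{\psi_{\kappa'}}{\psi_\kappa}\,y_\kappa=P(S,\lambda_i)\Big(\frac{\psi_{\kappa'}}{\psi_\kappa}\,\tilde y\Big).
\]
Thus the right side of \eqref{eq:rest} equals $P(S,\lambda_i)z_i$, where $z_i$ is supported near $n$. By \eqref{eq:cramer}, the functions $\phi_i=-B_{\lambda_i}z_i$ satisfy \eqref{eq:div}. The bounds on sizes and supports are uniform in $n$ and in the $c_\kappa$. The coefficients of \eqref{eq:div} are real, so we may take real parts.
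\end{proof}

\section{Proof of Theorem \ref{thm:main} \ref{I}}\label{sec:proof}

Set
\[
\gamma=8\beta+9,\qquad N=16(d+1).
\]
In Sections \ref{sec:approx} and \ref{sec:exact} we fix an admissible system of size $J$. We also fix $\eta\in(0,1/2)$ so small that the double cones
\[
\mathcal C_\kappa=\mathcal C_{\bar\kappa}=\{y\in\R^d:\dist(y,\R\nu_\kappa)\le\eta|y|\}
\]
with different axes meet only at the origin. We work with two radii, $R$ large and $L\ge R^2$. Constants may depend on $\beta$, the system and $\eta$, but \emph{not on $R$ or $L$}.

\subsection{Approximate solutions}\label{sec:approx}
Let $\Theta:(0,\infty)\to[0,1]$ be smooth, supported in $[4R,\eta L/4]$, equal to $1$ on $[8R,\eta L/8]$, and such that $|t\Theta'(t)|\le C$. Put
\[
h(r)=\exp\Big(-\gamma\int_0^r\Theta(t)\,\frac{dt}t\Big).
\]
Then $h$ is nonincreasing, $|rh'|\le\gamma h$, $|r^2h''|\le Ch$, and
\begin{equation}\label{eq:h}
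h(r)\le C(R/r)^\gamma\quad\text{for }R\le r\le L .
\end{equation}
We abbreviate $h(|y|)$ to $h(y)$.

Choose a smooth $\vartheta$ on $[0,1]$ with $0\le\vartheta'\le1$, such that $\vartheta=\eta/2$ near $0$ and $\vartheta(s)=s$ for $s\ge\eta$. Define
\[
\rho_\kappa(y)=|y|\,\vartheta(s),\quad s=\frac{\dist(y,\R\nu_\kappa)}{|y|},\qquad
a_\kappa=h(\rho_\kappa),\qquad b_\kappa=\frac{\nu_\kappa\cdot\nabla a_\kappa}{a_\kappa}.
\]
The function $\rho_\kappa$ is smooth away from $0$, homogeneous of degree one, and lies between $\eta|y|/2$ and $|y|$. Hence $a_\kappa=1$ for $|y|\le4R$, $a_\kappa=h(L)$ for $|y|\ge L/2$, and
\begin{equation}\label{eq:a}
h\le a_\kappa\le Ch,\qquad|y||\nabla a_\kappa|+|y|^2|\nabla^2a_\kappa|\le Ch .
\end{equation}
The distance to $\R\nu_\kappa$ is constant in the direction $\nu_\kappa$. Therefore
\[
\nu_\kappa\cdot\nabla\rho_\kappa=\big(\vartheta(s)-s\vartheta'(s)\big)\,\frac{\nu_\kappa\cdot y}{|y|}.
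\]
The first factor lies in $[0,\vartheta(s)]$ and vanishes for $s\ge\eta$. So $b_\kappa$ is supported in $\mathcal C_\kappa$, and $|b_\kappa|\le2\sqrt d\,\gamma/|y|$. Also $b_{\bar\kappa}=-b_\kappa$. It follows that
\[
v^\sharp=\sum_\kappa i\,b_\kappa\,\frac{\psi_\kappa}{\psi_{\bar\kappa}}
\]
is real and is supported in $\{4R\le|n|\le L/2\}\cap\bigcup_\kappa\mathcal C_\kappa$. At most two terms are nonzero at each site, so
\begin{equation}\label{eq:vsharp}
|v^\sharp(n)|\le\frac{4\sqrt d\,\gamma}{|n|}.
\end{equation}
This bound does not depend on $J$, which is the point of the construction.

\begin{lem}\label{lem:wkb}
There are real functions $u_j^\sharp$, $1\le j\le J$, such that
\[
u_j^\sharp=\sum_{\kappa\in\I_j}a_\kappa\psi_\kappa+O(h/|n|),\qquad(H_0+v^\sharp-\lambda_j)u_j^\sharp=O(h/|n|^2).
\]
Both error terms vanish for $|n|<4R-1$ and for $|n|\ge L$.
\end{lem}
\begin{proof}
Call a function \emph{removable} if it is a sum of boundedly many terms $\alpha\,(H_0-\lambda_j)g$ of the following kind. The function $g$ is a bounded Bloch function independent of $R$ and $L$. The coefficient $\alpha$ is supported in $4R\le|y|\le L/2$ and satisfies $|y||\alpha|+|y|^2|\nabla\alpha|\le Ch$.

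For $\kappa\in\I_j$, Taylor's formula and \eqref{eq:vel} give
\begin{align*}
(H_0-\lambda_j)(a_\kappa\psi_\kappa)&=-\sum_l\partial_la_\kappa\,(S_l-S_l^{-1})\psi_\kappa+O(h/|n|^2)\\
&=-i\,b_\kappa a_\kappa\psi_\kappa+\text{removable}+O(h/|n|^2).
\end{align*}
On the other hand,
\[
v^\sharp\sum_{\kappa'\in\I_j}a_{\kappa'}\psi_{\kappa'}=\sum_\kappa\sum_{\kappa'\in\I_j}i\,b_\kappa a_{\kappa'}\,\frac{\psi_\kappa\psi_{\kappa'}}{\psi_{\bar\kappa}}.
\]
The terms with $\kappa'=\bar\kappa$ cancel the terms $-ib_\kappa a_\kappa\psi_\kappa$ above. In every other term, the Bloch function has multiplier $\zeta_\kappa^2\zeta_{\kappa'}$. By Lemma \ref{lem:nonres}\ref{na}, the matrix $H_0(\zeta_\kappa^2\zeta_{\kappa'})-\lambda_j$ is invertible, so this term is removable. Thus
\[
(H_0+v^\sharp-\lambda_j)\sum_{\kappa\in\I_j}a_\kappa\psi_\kappa=\sum\alpha\,(H_0-\lambda_j)g+O(h/|n|^2).
\]
Since $(H_0+v^\sharp-\lambda_j)(\alpha g)=\alpha\,(H_0-\lambda_j)g+O(h/|n|^2)$, we can take $u_j^\sharp=\sum_{\kappa\in\I_j}a_\kappa\psi_\kappa-\operatorname{Re}\sum\alpha g$.
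\end{proof}

\subsection{From approximate to exact solutions}\label{sec:exact}
Let
\[
\omega(n)=\min\big\{|n|^{-6/5},\ L^{-6/5}(L/|n|)^N\big\}.
\]
The first expression is the smaller one when $|n|\le L$.

\begin{prop}\label{prop:step}
There are $C$ and $R_0$ such that the following holds for all $R\ge R_0$ and $L\ge R^2$. Let $v$ be real, with $|v|\le1/2$ everywhere and $|v|\le\omega$ for $|n|\ge R$. Let $u_1,\dots,u_J$ be real functions with
\[
(H_0+v-\lambda_j)u_j=0\ \text{ for }|n|\le4R,\qquad|u_j-U_j|\le R^{-1/5}\ \text{ for }R\le|n|\le4R .
\]
Then there are real functions $w,\tilde u_1,\dots,\tilde u_J$ such that
\[
(H_0+v+v^\sharp+w-\lambda_j)\tilde u_j=0\quad\text{on }\Z^d,
\]
and
\begin{enumerate}[label=(\alph*)]
\item\label{sa} $w=0$ and $|\tilde u_j-u_j|\le e^{-R}$ for $|n|<R$;
\item\label{sb} $|w|\le C\omega$ and $|\tilde u_j|\le Ch$ for $|n|\ge R$;
\item\label{sc} $|\tilde u_j-U_j|\le2R^{-1/5}$ for $R\le|n|\le2R$;
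\item\label{sd} $|\tilde u_j-h(L)U_j|\le Ch(L)\,\omega$ for $|n|\ge L$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: gluing.} Let $\chi(n)=\min\{1,(3-|n|/R)_+\}$, and put
\[
v^0=v+v^\sharp,\qquad u_j^0=\chi u_j+(1-\chi)u_j^\sharp,\qquad f_j^0=(H_0+v^0-\lambda_j)u_j^0 .
\]
For $|n|\le3R+1$ we have
\[
f_j^0=(1-\chi)vU_j+[H_0,\chi](u_j-U_j).
\]
For $|n|>3R+1$ we have $f_j^0=(H_0+v^\sharp-\lambda_j)u_j^\sharp+vu_j^\sharp$. Thus $f_j^0$ vanishes for $|n|<2R-1$, and $|f_j^0|\le Ch\omega$ by Lemma \ref{lem:wkb}. Define
\[
D=4d+2\|V\|_\infty+2,\qquad M=10\ln D+2,\qquad W(n)=h(n)\,\omega(n)\,e^{-M(2R-|n|)_+}.
\]
Then $|f_j^0|\le KW$ with $K$ independent of $R$ and $L$. On $|n|\ge R$, both $W$ and $h$ change by a bounded factor over bounded distances. Let $\Omega=\{|n|\ge3R/2\}$, and let $\mathcal B$ be the set of real $f=(f_1,\dots,f_J)$ supported in $\Omega$ with $|f_j|\le(K+1)W$.

\emph{Step 2: correction outside.} Let $f\in\mathcal B$. For each $n\in\Omega$ apply Theorem \ref{thm:div} to $f(n)$ with $c_\kappa=a_\kappa(n)/h(n)$, which is allowed by \eqref{eq:a}. Divide the resulting potential by $h(n)$. This gives $\phi_j^n$ and $w^n$, supported within distance $r_0$ of $n$, with
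\[
(H_0-\lambda_j)\phi_j^n+w^n\sum_{\kappa\in\I_j}a_\kappa(n)\psi_\kappa=f_j(n)\delta_n .
\]
The sums $\phi_j=\sum_n\phi_j^n$ and $w=\sum_nw^n$ vanish for $|n|<R$. They satisfy $|\phi_j|\le CW$ and $|w|\le CW/h$. Moreover,
\begin{equation}\label{eq:outer}
(H_0+v^0+w-\lambda_j)(u_j^0+\phi_j)=f_j^0+f_j+g_j,
\end{equation}
where
\[
g_j=(v^0+w)\phi_j+\sum_{n\in\Omega}w^n\Big(u_j^0-\sum_{\kappa\in\I_j}a_\kappa(n)\psi_\kappa\Big).
\]
We have $|v^0+w|\le C/R$ for $|n|\ge R$. On the support of $w^n$, the expression in parentheses is $O(R^{-1/5}h(n))$, by the hypothesis on $u_j$, Lemma \ref{lem:wkb} and \eqref{eq:a}. So for large $R$,
\[
|g_j|\le CR^{-1/5}W\le W/2,\qquad\|v^0+w\|_\infty\le1 .
\]

\emph{Step 3: correction inside.} The part $g_j^{\rm in}=1_{\Omega^c}\,g_j$ is bounded by $e^{-MR/2}$. Let $B=\{|n|\le2R\}$. We solve
\[
(H_0+v^0+w-\lambda_j)\phi_j'=-g_j^{\rm in}\quad\text{on }B,
\]
with $\phi_j'$ supported in $B+e_1$. To do so, use the equation at $n\in B$ to define $\phi_j'(n+e_1)$, in order of increasing $n_1$. There are at most $4R+1$ layers, and each multiplies the bound by at most $D$. The function
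\[
g_j'=(H_0+v^0+w-\lambda_j)\phi_j'+g_j^{\rm in}
\]
is supported in $2R<|n|\le2R+2$, and
\[
|\phi_j'|,\ |g_j'|\le D^{4R+2}e^{-MR/2}\le e^{-R}.
\]
In particular $|g_j'|\le W/2$ for large $R$.

\emph{Step 4: a fixed point.} By Steps 2 and 3, the map $f\mapsto-f^0-1_\Omega\,g-g'$ sends $\mathcal B$ into itself. The set $\mathcal B$ is convex, and it is compact in the product topology. The map is continuous, because each value of the image is a polynomial in finitely many values of $f$. By the Schauder--Tychonoff theorem there is a fixed point. For this $f$, equation \eqref{eq:outer} shows that $\tilde u_j=u_j^0+\phi_j+\phi_j'$ satisfies
\[
(H_0+v^0+w-\lambda_j)\tilde u_j=f_j^0+f_j+1_\Omega\,g_j+g_j'=0 .
\]
Properties \ref{sa}--\ref{sd} follow from the bounds on $w$, $\phi_j$, $\phi_j'$ and from Lemma \ref{lem:wkb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} \ref{I}}\label{sec:ind}
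We add one energy at each stage. The radius at which a stage ends is left free until the next energy has been chosen.

\begin{proof}
Stage $J$ produces an admissible system of size $J$. For every sufficiently large integer $L$, it also produces a real potential $v^L$ with $|v^L|\le1/2$, real solutions $u_j^L$ of $(H_0+v^L-\lambda_j)u_j^L=0$ on $\Z^d$ for $j\le J$, and a number $\tau^L$, such that
\begin{equation}\label{eq:ind}
0<\tau^L\le L^{-8(\beta+1)},\qquad
|v^L(n)|\le\Big(\frac L{|n|}\Big)^N,\qquad
|u_j^L(n)-\tau^LU_j(n)|\le\tau^L\Big(\frac L{|n|}\Big)^N
\end{equation}
for $|n|\ge L$. At stage $0$ we take $v^L=0$ and $\tau^L=L^{-8(\beta+1)}$. Suppose that stage $J-1$ is complete.

\emph{Choice of the energy.} The restriction of $H_0+v^L$ to the ball $|n|\le4L^8$ has $O(L^{8d})$ eigenvalues. Their $L^{-8(d+1)}$-neighbourhood has measure $O(L^{-8})$. By the Borel--Cantelli lemma, almost every $\lambda$ lies outside this neighbourhood for all large $L$. Choose such a $\lambda_J\in\mathcal A_J$ to which Lemma \ref{lem:extend} applies. Extend the system, and choose $\eta=\eta_J$.

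All constants in Proposition \ref{prop:step} are now determined. Fix a value $L=L_{J-1}$ so large that the finitely many requirements below hold. Denote the corresponding objects of stage $J-1$ by $v_{J-1}$, $u_{j,J-1}$, $\tau_{J-1}$, and put
\[
R=R_J=L_{J-1}^8 .
\]

\emph{The new solution.} Apply Lemma \ref{lem:shadow} with $\ell=L_{J-1}^2=R^{1/4}$ to each $k_{J,m}$. Let $Y$ be twice the real part of the sum of the resulting functions. Then $H_0Y=\lambda_JY$, and $|Y-U_J|\le CR^{-1/4}$ for $|n|\ge R$. By \eqref{eq:ind} and the first bound in that lemma,
\[
|v_{J-1}Y|\le CL_{J-1}^{-N}=CR^{-2d-2}\quad\text{on }\Z^d .
\]
Let $Y'$ be supported in the ball $|n|\le4R$ and solve $(H_0+v_{J-1}-\lambda_J)Y'=v_{J-1}Y$ there. By the choice of $\lambda_J$,
\[
\|Y'\|_2\le R^{d+1}\cdot CR^{d/2}R^{-2d-2}\le C/R .
\]
So $Y-Y'$ satisfies the hypotheses on $u_J$ in Proposition \ref{prop:step}, with $v=v_{J-1}$. By \eqref{eq:ind}, the functions $u_{j,J-1}/\tau_{J-1}$ satisfy the hypotheses on $u_j$ for $j<J$. Also $|v_{J-1}|\le\omega$ on $|n|\ge R$, for every $L\ge R^2$.

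\emph{The new family.} For each integer $L\ge R^2$ apply Proposition \ref{prop:step}, and put
\[
v^L=v_{J-1}+v^\sharp+w,\qquad u_j^L=\tau_{J-1}\tilde u_j,\qquad\tau^L=\tau_{J-1}h(L).
\]
Since $\gamma>8(\beta+1)$, the bounds \eqref{eq:ind} hold for large $L$, by \eqref{eq:h}, \ref{sb} and \ref{sd}. If $R$ was chosen large enough, then \ref{sa} and \ref{sb} give
\begin{equation}\label{eq:w}
|w(n)|\le2^{-J}|n|^{-9/8}\,1_{\{|n|\ge R_J\}}.
\end{equation}
The potentials $v^\sharp$ of different stages have disjoint supports. Also $\gamma<17\beta$, because $\beta>1$. Hence \eqref{eq:vsharp} and \eqref{eq:w} give $|v^L(n)|\le69\beta\sqrt d/|n|$. Since $v^L$ vanishes for $|n|<R_1$, taking $R_1$ large ensures that $|v^L|\le1/2$ and that $v^L$ satisfies \eqref{eq:vbound}. This completes stage $J$.

We record two more estimates. Recall that $\tau_{J-1}\le R^{-\beta-1}$. For $R$ and then $L$ large,
\begin{equation}\label{eq:decay}
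|u_j^L(n)|\le|n|^{-\beta}\quad\text{for }R_J\le|n|\le L^8,\ \ j\le J .
\end{equation}
Indeed, for $|n|\le L$ the left side is at most $CR^{-\beta-1}(R/|n|)^\gamma$, by \ref{sb} and \eqref{eq:h}. For $|n|\ge L$ it is at most $C\tau^L\le CL^{-8\beta-8}$.

Next, $U_J$ is almost periodic and nonzero. So $|U_J|$ is bounded below by a positive constant on a relatively dense set. By \ref{sc}, for $R$ large there is a site $n_J$ with
\begin{equation}\label{eq:nonzero}
|n_J|\le2R_J,\qquad|u_J^L(n_J)|\ge\tau_{J-1}/R_J\quad\text{for all }L .
\end{equation}

\emph{The limit.} Stage $J$ does not change the potential in $|n|<R_J$, and $R_{J+1}\ge R_J^{16}$. So $v_J$ converges pointwise to a real potential $v$ satisfying \eqref{eq:vbound}. By \ref{sa}, for $i>j$,
\[
|u_{j,i}-u_{j,i-1}|\le\tau_{i-1}e^{-R_i}\quad\text{on }|n|<R_i .
\]
Hence $u_{j,i}$ converges pointwise, as $i\to\infty$, to a solution $u_j$ of $Hu_j=\lambda_ju_j$. For $J\ge j$ and $|n|<R_{J+1}$ we have
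\[
|u_j(n)-u_{j,J}(n)|\le2\tau_Je^{-R_{J+1}} .
\]
With \eqref{eq:decay}, this gives $|u_j(n)|\le2|n|^{-\beta}$ for $|n|\ge R_j$, so $u_j\in\ell^2(\Z^d)$. With \eqref{eq:nonzero} and $\tau_j\le\tau_{j-1}$, it gives $u_j(n_j)\ne0$. The $\lambda_j$ are distinct because they are algebraically independent.
\end{proof}

\section{Absolutely continuous spectrum and sharpness: proofs of Theorem \ref{thm:main} \ref{II} and Proposition \ref{prop:sharp}}\label{sec:ac}

\subsection{Proof of Theorem \ref{thm:main} \ref{II}}
Let $v_J^\sharp$ be the potential $v^\sharp$ used at stage $J$. By \eqref{eq:w},
\begin{equation}\label{eq:split}
\Big|v(n)-\sum_Jv_J^\sharp(n)\Big|\le|n|^{-9/8},
\end{equation}
and $v_J^\sharp$ is supported in the cones of stage $J$, within $R_J\le|n|\le L_J$. We use Cook's method. This requires one more smallness condition on each $\eta_J$ and one more largeness condition on each $R_J$.

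\begin{proof}
A \emph{wave packet} is a function $f=\int\hat f(k)\psi_k\,dk$, where $\hat f\in C_c^\infty(\mathcal O)$ and $\mathcal O$ is a small ball carrying a regular branch $E$. Its $\ell^2$ norm is a constant multiple of $\|\hat f\|_{L^2}$. By Lemma \ref{lem:regular} and the Floquet decomposition, wave packets span a dense subspace. In particular $H_0$ is purely absolutely continuous. Before starting the induction, fix wave packets $f_1,f_2,\dots$ with dense span.

For a given $\nu\neq0$, the set of $k\in\mathcal O$ with $\nabla E(k)$ parallel to $\nu$ is relatively closed and null. Indeed, otherwise it would be all of $\mathcal O$ by analyticity, contrary to Lemma \ref{lem:curved}. So once the system of size $J$ has been chosen, there are wave packets $f_{i,J}$, $i\le J$, with $\|f_{i,J}-f_i\|\le2^{-J}$, whose velocities $\nabla E(\operatorname{supp}\hat f_{i,J})$ avoid all the lines $\R\nu_\kappa$. Choose $\eta_J$ so small that these velocities have a compact neighbourhood $\mathcal V$ disjoint from all the cones $\mathcal C_\kappa$. In particular $0\notin\mathcal V$. Integration by parts in $k$ gives
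\[
|(e^{-itH_0}f_{i,J})(n)|\le C(t+|n|)^{-d-2}\quad\text{for }t\ge1,\ n\notin t\mathcal V .
\]

Let $T_J=R_J^{1/2}$, and let $T_J\le t\le T_{J+1}$. If $R_J$ is large, every $n\in t\mathcal V$ satisfies $L_{J-1}<|n|<R_{J+1}$. Such an $n$ also lies outside the cones of stage $J$, so \eqref{eq:split} gives $|v(n)|\le Ct^{-9/8}$. Since $|v|\le1/2$ everywhere, we obtain
\[
\|v\,e^{-itH_0}f_{i,J}\|\le Ct^{-9/8},
\]
where $C$ is determined before $R_J$ is chosen. Take $R_J$ so large that the integral of the right side over $[T_J,\infty)$ is at most $2^{-J}$. Then, for $i\le J$, any two values of $e^{itH}e^{-itH_0}f_i$ with $t\in[T_J,T_{J+1}]$ differ by at most $3\cdot2^{-J}$.

Summing over $J$, we see that the limit as $t\to+\infty$ exists on each $f_i$, and hence on $\ell^2(\Z^d)$. Complex conjugation gives the limit as $t\to-\infty$. These limits are isometries which intertwine $H_0$ and $H$. Thus $\sigma(H_0)\subset\sigma_{\rm ac}(H)\subset\sigma_{\rm ess}(H)=\sigma(H_0)$.
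\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
We use the following result of \cite{GN}; see \cite{PR} for its formulation on periodic graphs. There is a finite set $\mathcal T$ such that every compact interval $I\subset\R\setminus\mathcal T$ has a self-adjoint conjugate operator $A$ with these properties. In the Floquet representation, $A$ is a first order differential operator with smooth coefficients. The operator $H_0$ is of class $C^1(A)$, and for some $c>0$
\[
1_I(H_0)\,[H_0,iA]\,1_I(H_0)\ge c\,1_I(H_0).
\]
Thus $A(1+|n|)^{-1}$ is bounded. If $|n|v(n)\to0$, then $v$, $Av$ and $vA$ extend to compact operators. So $H$ is of class $C^1(A)$, and it satisfies the Mourre estimate, up to a compact error, on compact subintervals of the interior of $I$. The virial theorem then shows that each such subinterval contains only finitely many eigenvalues \cite[Section 7.2]{ABG}.
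\end{proof}

\appendix
\section{Auxiliary results on Fermi varieties: proofs of Lemmas \ref{lem:regular} and \ref{lem:rigid}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
For $n\in\Z^d/q\Z^d$, let $P_n(x,\lambda)$ be the minor of $H_0(x)-\lambda$ obtained by deleting row and column $n$. The resultant of $P$ and $P_n$ with respect to $\lambda$ is a Laurent polynomial in $x$. We show that it is nonzero.

Choose $y\in(\C^*)^d$ so that the $Q$ numbers $\sum_l\mu_ly_l$, with $\mu_l^q=1$, are distinct. As $t\to\infty$, the matrix $t^{-1}H_0(ty)$ tends to $-\sum_ly_lS_l$. Each diagonal entry of the resolvent of this limit equals
\[
\frac1Q\sum_\mu\Big(-\sum_l\mu_ly_l-\lambda\Big)^{-1},
\]
which has $Q$ distinct poles. So the characteristic polynomial of the limit has no root in common with the corresponding minor. The same then holds for $H_0(ty)$ when $t$ is large.

Consequently, for $k$ outside a closed null set, no eigenvector of $H_0(e^{ik})$ has a zero entry. This forces all eigenvalues to be simple. No branch is constant on an open set, since $P(\cdot,\lambda)\not\equiv0$. So the critical points of the branches form a null set. This proves the first assertion.

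It follows that the energies which are regular for some $k$ are dense in $\sigma(H_0)$. Regularity means that $P=0$, that all $P_n\ne0$, and that $\nabla_kP\ne0$. By the Tarski--Seidenberg theorem, these energies form a finite union of points and intervals. Their complement in $\sigma(H_0)$ is therefore finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
The statement is invariant under field automorphisms of $\C$ over $\K$. These act transitively on algebraically independent tuples of a given finite length. So we may assume that $\lambda$ is real, positive and as large as we wish, and that $|\lambda'|\le1$ if $\lambda'\ne\lambda$.

Let $X$ be the zero set of the irreducible factor $G$ of $P(\cdot,\lambda)$. The coefficients of the extreme powers of $x_1$ in $G$ divide nonzero constants, so they are monomials in $x_2,\dots,x_d$. These two powers are different, since $G$ is not a unit. Fix $\theta$ so that $\mu e^{i\theta}\notin\R$ for every $q$th root of unity $\mu$. Then there is a continuous curve
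\[
x(t)=(x_1(t),\,te^{i\theta},\,1,\dots,1)\in X,\qquad0<t<\infty .
\]
Write $[z]=\max\{|z|,|z|^{-1}\}$, so that $|z+z^{-1}|$ differs from $[z]$ by at most $1$.

Let $z=\mu te^{i\theta}$. One of $z$, $z^{-1}$ has modulus at most $1$, and the other lies on one of finitely many nonreal rays. Hence $|\lambda+z+z^{-1}|\ge\delta\lambda-1$, where $\delta>0$ depends only on $q$ and $\theta$. For large $\lambda$, \eqref{eq:gersh} therefore shows that $|x_1(t)|\neq1$ for all $t$. By continuity, $[x_1(t)]=|x_1(t)|^\epsilon$ with a sign $\epsilon$ independent of $t$.

Let $c\in Z$. Apply \eqref{eq:gersh} to $x(t)\in F(\lambda)$ and to $c\,x(t)^s\in F(\lambda')$. As $t\to0$ or $t\to\infty$, we get
\[
\frac{[x_1(t)]}{[t]}\to1,\qquad\frac{[c_1x_1(t)^s]}{[c_2t^s]}\to1 .
\]
The limit $t\to\infty$ gives $|c_1|^\epsilon=|c_2|$, and the limit $t\to0$ gives $|c_1|^\epsilon=|c_2|^{-1}$. Thus $|c_1|=|c_2|=1$. Replacing the index $2$ by any other index, we find that $|c_l|=1$ for all $l$. So $Z$ is a compact algebraic subset of $(\C^*)^d$, and hence is finite.

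Finally, suppose that $Z$ is nonempty, and apply \eqref{eq:gersh} at $t=1$. It gives
\[
[x_1(1)]\ge\lambda-C,\qquad[x_1(1)]^s\le|\lambda'|+C,
\]
where $C$ depends only on $d$ and $\|V\|_\infty$. For large $\lambda$ this is impossible unless $\lambda'=\lambda$ and $s=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.
\bibitem{Cue} J.-C. Cuenin, \emph{Embedded eigenvalues of generalized Schr\"odinger operators}, J. Spectr. Theory \textbf{10} (2020).
\bibitem{FS} R. L. Frank and B. Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}, J. Spectr. Theory \textbf{7} (2017).
\bibitem{GL} S. Ganguly and W. Liu, \emph{Sharp decay thresholds for eigenvalues of discrete Schr\"odinger operators on $\Z^2$}, arXiv:2609.15908.
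\bibitem{GN} C. G\'erard and F. Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. \textbf{152} (1998).
\bibitem{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{IJ} A. D. Ionescu and D. Jerison, \emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials}, Geom. Funct. Anal. \textbf{13} (2003).
\bibitem{IM} H. Isozaki and H. Morioka, \emph{A Rellich type theorem for discrete Schr\"odinger operators}, Inverse Probl. Imaging \textbf{8} (2014).
\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959).
\bibitem{Kis} A. Kiselev, \emph{Imbedded singular continuous spectrum for Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{18} (2005).
\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998).
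\bibitem{KV} P. Kuchment and B. Vainberg, \emph{On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations \textbf{25} (2000).
\bibitem{Liu21} W. Liu, \emph{Criteria for embedded eigenvalues for discrete Schr\"odinger operators}, Int. Math. Res. Not. IMRN (2021).
\bibitem{Liu22} W. Liu, \emph{Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues}, Geom. Funct. Anal. \textbf{32} (2022).
\bibitem{LMT} W. Liu, R. Matos and J. N. Treuer, \emph{Sharp decay rate for eigenfunctions of perturbed periodic Schr\"odinger operators}, arXiv preprint, September 2024.
\bibitem{LO} W. Liu and D. C. Ong, \emph{Sharp spectral transition for eigenvalues embedded into the spectral bands of perturbed periodic operators}, J. Anal. Math. \textbf{141} (2020).
\bibitem{Nab} S. N. Naboko, \emph{Dense point spectra of Schr\"odinger and Dirac operators}, Theoret. and Math. Phys. \textbf{68} (1986).
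\bibitem{NY} S. N. Naboko and S. I. Yakovlev, \emph{On the point spectrum of the discrete Schr\"odinger operator}, Funct. Anal. Appl. \textbf{26} (1992).
\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929).
\bibitem{PR} D. Parra and S. Richard, \emph{Spectral and scattering theory for Schr\"odinger operators on perturbed topological crystals}, Rev. Math. Phys. \textbf{30} (2018).
\bibitem{Sim} B. Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. \textbf{125} (1997).
\bibitem{Ste} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
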